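\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}_0}

\title{Structure and Enumeration of Numerical Semigroups with a Large Ordinarization Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ordinarization number $r$ of a numerical semigroup of genus $g$ counts its non-zero non-gaps up to $g$. Bras-Amor\'os proved that if $r\geq\frac{g+2}{3}$ then these non-gaps are all even, and the number of such semigroups depends only on $\lfloor\frac g2\rfloor-r$.

We describe what happens below one third of the genus. If $r\geq\frac{3g}{10}+1$, then either the multiplicity exceeds $\frac g2$ or the non-gaps up to $g$ lie in two classes modulo $3$ or modulo $4$. This bound is best possible. A family of sharp inequalities gives a weaker structure for every ratio $r/g$ above $\frac14$.

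We then give an asymptotic formula for the number of semigroups of genus $g$ and ordinarization number $r$ whenever $r/g$ is bounded away from zero. It shows that the description of Bras-Amor\'os holds for almost all of them when $r/g>0.3098\ldots$, and for almost none below this threshold.
\end{abstract}

\section{Introduction}

A numerical semigroup is an additive submonoid $\Lambda$ of $\N=\{0,1,2,\dots\}$ with finite complement. The missing integers are its \emph{gaps}, their number is the \emph{genus} $g$, and the largest one is the \emph{Frobenius number} $F$. The least non-zero non-gap is the \emph{multiplicity} $m$.

Bras-Amor\'os \cite{BA} arranged the semigroups of genus $g$ in a tree by repeatedly exchanging $m$ for $F$. The depth $r$ of $\Lambda$ in this tree is its \emph{ordinarization number}. It equals $\#(\Lambda\cap[1,g])$ and is at most $g/2$. Let $n_{g,r}$ be the number of semigroups with genus $g$ and ordinarization number $r$, and call a semigroup \emph{even} if all its non-gaps up to $g$ are even. The main theorem of \cite{BA} says that for $r\geq\frac{g+2}{3}$ all these semigroups are even, and that $n_{g,r}=f_\omega$, where $\omega=\lfloor\frac g2\rfloor-r$ and $(f_\omega)=1,2,7,23,68,\dots$ is a fixed sequence. The statement fails as soon as $g=3r-1$, because of the semigroup $\{0\}\cup[2r,3r-1]\cup[4r,\infty)$ with $r\geq2$.

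Bernardini and Torres \cite{BT} showed that $f_\omega$ also counts the semigroups with $\omega$ even gaps and any fixed genus $g\geq3\omega$. Cyrusian and Kaplan \cite{CK} computed $n_{g,2}$ and proved that $n_{g,r}$ is eventually quasipolynomial in $g$ for fixed $r$. The total $\sum_r n_{g,r}$ grows like the Fibonacci numbers \cite{Zhai}, and a computer-assisted proof that it is non-decreasing is given in \cite{Liu}. A typical semigroup of genus $g$ has $F$ close to $2m$ (see \cite{Zhu}), and its limit shape \cite{BKS} gives $r/g\approx0.17$. We know of no earlier asymptotic formula for $n_{g,r}$ with $r/g$ tending to a point of $(0,\frac13)$.

We first extend the structural part of the theorem. If $n\leq g$ is a non-gap, the non-gaps up to $n$ are coprime, and $p=\lfloor g/n\rfloor$, then
\[
r\leq\frac{p+1}{4p+2}(g+1)+\frac{p-1}{2},
\]
and this is sharp for every $p$ (Theorem~\ref{t:quarter}). The case $p=1$ is the bound of \cite{BA}, and the coefficient decreases to $\frac14$. We then prove that for $r\geq\frac{3g}{10}+1$ either $m>\frac g2$, or the non-gaps up to $g$ meet at most two classes modulo $3$, or they meet at most two classes modulo $4$ (Theorem~\ref{t:tenths}). Neither the coefficient nor the constant term can be lowered.

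Next we extend the counting part. Theorem~\ref{t:asymptotic} gives the asymptotics of $n_{g,r}$ for $r/g$ in any compact subset of $(0,\frac13)$, and for $r>g/4$ it gives the asymptotics of the difference $n_{g,r}-f_\omega$. As a consequence there is an explicit constant $\rho_c=0.3098\ldots$ such that $n_{g,r}/f_\omega\to1$ exponentially fast when $r/g\geq\rho_c+\varepsilon$, while almost no semigroup is even when $\varepsilon\leq r/g\leq\rho_c-\varepsilon$ (Corollary~\ref{c:threshold}). We end with an application to semigroups with many intervals of gaps.

We do not treat the range $r=o(g)$, and we do not prove the conjecture $n_{g,r}\leq n_{g+1,r}$ of \cite{BA}.

The use of Fre\u\i man's theorem on numerical semigroups comes from \cite{Torres} and \cite{BA}. Reducing modulo an element of the set and applying Kneser's theorem is the method of Lev and Smeliansky \cite{LS}. The enumeration follows the plan of Green's count of sum-free sets \cite{GreenCE,Green}, and it uses Zhao's description of the semigroups with $F<3m$ \cite{Zhao}.

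\section{Sums of non-gaps}

\subsection{Notation and classical results}

Intervals of gaps and non-gaps are sets of integers. We put $\Lambda_t=\Lambda\cap[0,t]$ and $N(t)=\#\Lambda_t$, and we abbreviate $A=\Lambda_g$ and $R=N(g)=r+1$. Since $F<2g$, we have $N(2g)=g+1$, so $\#(A+A)\leq g+1$. Exactly $r$ gaps are larger than $g$.

We use without comment that $\#(U+V)\geq\#U+\#V-1$ for finite non-empty $U,V\subset\Z$. The next two theorems can be found in \cite{Nathanson}, except for the last assertion of the second one, which is also due to Fre\u\i man; see \cite[Corollary 1.2]{BG}. The lemma after them is \cite[Lemma 12]{BA}.

\begin{theorem}[Kneser]
Let $X,Y$ be non-empty subsets of a finite abelian group and let $H$ be the stabilizer of $X+Y$. If $\#(X+Y)<\#X+\#Y$, then $\#(X+Y)=\#(X+H)+\#(Y+H)-\#H$.
\end{theorem}

\begin{theorem}[Fre\u\i man]
Let $U$ be a set of $k\geq3$ integers with $\#(U+U)\leq3k-4$, and let $d$ be the greatest common divisor of its differences. Then $U$ lies in an arithmetic progression of difference $d$ with at most $2k-3$ terms, and $U+U$ contains a progression of difference $d$ with $2k-1$ terms.
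\end{theorem}

\begin{lemma}\label{l:nomore}
If a numerical semigroup has $\omega$ gaps in $[1,M]$ and $M\geq2\omega+1$, then it has no other gaps.
\end{lemma}

\subsection{Non-gaps modulo a non-gap}

Fix a non-zero $n\in\Lambda$. For an integer $t$, let $B(t)$ be the image of $\Lambda_t$ in $\Z/n\Z$. Reduction modulo $n$ maps the \emph{window} $\Lambda\cap(t-n,t]$ bijectively onto $B(t)$. Thus $b(t):=\#B(t)=N(t)-N(t-n)$. Clearly $B(t)+B(t')\subseteq B(t+t')$.

For $t,t'\geq0$ put $X=B(t)$ and $Y=B(t')$. We call $(t,t')$ \emph{defective} if
\[
\#(X+Y)<\min(n,\#X+\#Y-1).
\]
In that case we write the stabilizer of $X+Y$ as $H=d\Z/n\Z$, where $d\mid n$ and $d\geq2$. We put $u=n/d$, $h_X=\#(X+H)-\#X$ and $h_Y=\#(Y+H)-\#Y$, and we denote images modulo $d$ by bars. The set $\bar X+\bar Y$ has trivial stabilizer, and Kneser's theorem gives
\begin{equation}\label{e:kneser}
\begin{gathered}
\#(\bar X+\bar Y)=\#\bar X+\#\bar Y-1<d,\\
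\#(X+Y)=\#X+\#Y+h_X+h_Y-u,\qquad h_X+h_Y\leq u-2.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:lift}
Let $n=du$. Suppose that $B(t)$ has $u-h>0$ elements in the class $i$ modulo $d$, and $B(t')$ has $u-h'>0$ elements in the class $i'$. Then $B(t+t'-n)$ has at least $u-h-h'-1$ elements in the class $i+i'$.
\end{lemma}

\begin{proof}
The corresponding parts of the two windows have at least $2u-h-h'-1$ sums. These lie in $(t+t'-2n,t+t']$, and at most $u$ of them exceed $t+t'-n$.
\end{proof}

\begin{lemma}\label{l:CD}
For $t,t'\geq0$ we have $b(t+t')\geq\min(n,b(t)+b(t')-1)$, unless $(t,t')$ is defective and $\Lambda_n\subseteq d\Z$.
\end{lemma}

\begin{proof}
Suppose that $(t,t')$ is defective and $a\in\Lambda_n\setminus d\Z$. Since $\bar X+\bar Y$ has trivial stabilizer, it contains a class $c$ with $c+a\notin\bar X+\bar Y$. By Lemma~\ref{l:lift}, $B(t+t'-n)$ has at least $u-h_X-h_Y-1$ elements in the class $c$. Adding $a$ gives as many elements of $B(t+t')$ outside $X+Y$. Now use \eqref{e:kneser}.
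\end{proof}

\section{Structure for high ordinarization numbers}

\subsection{Above one quarter of the genus}

\begin{theorem}\label{t:quarter}
Let $n\leq g$ be a non-gap with $\gcd\Lambda_n=1$, and let $p=\lfloor g/n\rfloor$. Then
\[
r\leq\frac{p+1}{4p+2}(g+1)+\frac{p-1}{2}.
\]
\end{theorem}

\begin{proof}
The inequality of Lemma~\ref{l:CD} holds for all $t,t'\geq0$. Write $g=pn+\theta$ and $b_i=b(\theta+in)$, so that $b_0+\dots+b_p=R$.

Suppose first that $2b_p-1\leq n$. We argue as for a planar set on $p+1$ parallel lines. We have $g+1\geq\sum_{l=0}^{2p}b(2\theta+ln)$, and the term of index $l=i+j$ is at least $b_i+b_j-1$. Take first the pairs $(i,j)=(0,0),(0,1),(1,1),(1,2),\dots,(p,p)$, and then the pairs $(0,0),\dots,(0,p),(1,p),\dots,(p,p)$. This gives
\[
g+2p+2\geq4R-b_0-b_p,\qquad g+2p+2\geq2R+p(b_0+b_p).
\]
Adding $p$ times the first inequality to the second proves the bound.

Suppose now that $c=n-b_p\leq\frac n2-1$. For $0\leq t\leq g$ let $\gamma(t)=n-b(g+t)$, which is the number of gaps in $(g+t-n,g+t]$. Then $\gamma(t)\leq c$ and $b(t)\leq n-c$. If $\gamma(t)>0$, Lemma~\ref{l:CD} gives $b(t)+\gamma(t)\leq c+1$.

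Let $T\subseteq[0,g]$ have $q$ elements, with $\sum_T\gamma(t)\geq r$ and $\sum_Tb(t)\geq r-e$ for some $e\geq0$. We claim that $2r\leq e+q\frac{n+1}{2}$. If at most half of the $\gamma(t)$ are non-zero, then $2r\leq qc$. Otherwise, since $c+1\leq n-c$, we get $2r-e\leq\frac q2(c+1)+\frac q2(n-c)$. This proves the claim.

We may take $T=\{\theta,\theta+n,\dots,g\}$ with $e=0$. Since $b(2g)=n$, no gap exceeds $2g-n$, so we may also take $T=\{n,2n,\dots,pn\}$ with $e=\theta$. Averaging the two bounds with weights $\frac{p}{2p+1}$ and $\frac{p+1}{2p+1}$ gives $2r\leq\frac{p+1}{2p+1}(g+p)$, which implies the statement.
\end{proof}

For $p,i\geq1$ and $m=2pi+2$, consider the semigroup
\[
\Lambda^{p,i}=\bigcup_{l=0}^{2p-1}[lm,l(m+i)]\ \cup\ [2pm,\infty).
\]
It has $g=p(m+i)=(2p+1)(pi+1)-1$ and $R=\frac12(p+1)(pi+2)$. So it attains equality in Theorem~\ref{t:quarter} with $n=m+i$. It also shows that the coefficient of $g$ in the next corollary is optimal for each $s$.

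\begin{corollary}
Let $s\geq1$ be an integer. If $r>\frac{s+1}{4s+2}(g+1)+s-1$, then the non-gaps up to $g/s$ are all multiples of some integer $d\geq2$.
\end{corollary}

\begin{proof}
Otherwise apply Theorem~\ref{t:quarter} to $n=\max\Lambda_{g/s}$. Since $2n>g/s$, we have $s\leq p\leq2s-1$.
\end{proof}

\subsection{Above three tenths of the genus}

The five lemmas of this subsection concern a hypothetical counterexample to Theorem~\ref{t:tenths} below. Thus we assume in them that $m\leq g/2$, that $A$ meets at least three classes modulo $3$ and at least three classes modulo $4$, and that $10r\geq3g+10$. The last condition is the same as
\begin{equation}\label{e:hyp}
g+1-\tfrac{10}{3}R\leq-\tfrac{17}{3}.
\end{equation}

\begin{lemma}\label{l:four}
We have $\gcd A=1$, and $A$ meets at least four classes modulo every $d\geq5$. In particular, if $A$ meets $j$ classes modulo $d\geq2$ and $2j-1\leq d$, then $j\geq4$.
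\end{lemma}

\begin{proof}
Neither $2$ nor $3$ divides $\gcd A$, and $\gcd A\geq5$ would give $r\leq g/5$. So $\gcd A=1$.

Let $d\geq5$. If $A$ meets only the classes $0$ and $a$, then $a$ is a unit and $2a\notin\{0,a\}$. So the elements of $A$ in the class $a$ exceed $g/2$, and $r\leq\frac g5+\frac{g-1}{10}+1$, which is false. Hence $A$ meets at least three classes modulo every $d\geq3$.

Suppose that $A$ meets exactly three classes $a_1,a_2,a_3$ modulo $d\geq5$, in $\alpha_1,\alpha_2,\alpha_3$ elements. The classes $2a_i$ are distinct, since otherwise $A$ would meet at most two classes modulo $d/2\geq3$. At most one of the relations $2a_i=a_j+a_k$ with $\{i,j,k\}=\{1,2,3\}$ holds. Indeed, two of them would make $\{a_1,a_2,a_3\}$ the subgroup of order $3$, and then $d/3$ would divide $\gcd A$. So we may assume that the only possible coincidence among the six sums is $2a_2=a_1+a_3$. Counting $A+A$ class by class,
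\[
g+1\geq3\alpha_1+2\alpha_2+3\alpha_3+\max(2\alpha_2,\alpha_1+\alpha_3)-5\geq\tfrac{10}{3}R-5,
\]
which contradicts \eqref{e:hyp}.
\end{proof}

From now on $n=\max\Lambda_{g/2}$ and $\theta=g-2n$. Since $n+m>g/2$, we have $\theta<2m\leq2n$, and hence $\theta<g/2$. Put
\begin{gather*}
x=b(g),\qquad y=b(g-n),\qquad z=N(\theta),\\
\ell=\#(\Lambda\cap(g,g+\theta]),\qquad v_1=b(2g-n),\qquad v_2=b(2g).
\end{gather*}
Then
\begin{equation}\label{e:split}
R=x+y+z,\qquad g+1=R+\ell+v_1+v_2.
\end{equation}
Let $y'$ be the number of non-gaps in $(g/2,g-n]$. Their pairwise sums show that $\ell\geq2y'-1$. If $\theta>n$, then $2m>n$, and so $2m>g/2$. Therefore
\begin{equation}\label{e:large}
\theta>n\quad\Longrightarrow\quad z=N(n),\quad y'=y,\quad 4m\geq g+1>3n.
\end{equation}

\begin{lemma}\label{l:ell}
We have $\ell\geq3z-4$.
\end{lemma}

\begin{proof}
We may assume $z\geq2$. The set $E=\Lambda\cap[m,\theta]$ has $z-1$ elements, which are distinct modulo $m$ and at most $n$. Add to each of them the multiple of $m$ that takes it into $(g/2-m,g/2]$. The resulting set $E'$ lies in $(g/2-m,n]$, so its diameter is less than $m-\theta/2$. Hence $E'+E'+E$ has diameter less than $m$, and it has at least $3z-5$ elements.

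Let $C_k$ be the image modulo $m$ of the $k$-fold sumset of $E$. We have shown that $\#C_3\geq3z-5$. Let $C$ be the image modulo $m$ of $\Lambda_{g+\theta}$. Since $m\in E$ and $4\max E\leq2n+2\theta=g+\theta$, we have $C_3\subseteq C_4\subseteq C$. Since $\theta\geq m$, we have $\#C\leq\ell$.

If $\ell\leq3z-5$, then $C_3=C_4=C$, so $C$ is a subgroup. As $\gcd A=1$, it is all of $\Z/m\Z$. Then no gap exceeds $g+\theta-m$, and $r\leq\theta-m<\theta/2<g/4$, a contradiction.
\end{proof}

\begin{lemma}\label{l:triple}
We have $R+\ell\geq3(y+z)-3$.
\end{lemma}

\begin{proof}
Let $t=g-n$ and $k=N(t)=y+z$. Suppose that $N(2t)=R+\ell\leq3k-4$. Then $R\leq3y$ by Lemma~\ref{l:ell}, and $k\geq3$ because $N(2t)\geq2k-1$.

Write $d=\gcd\Lambda_t$ and $\max\Lambda_t=Md$. Fre\u\i man's theorem gives $M\leq2k-4$. The semigroup $\{i:di\in\Lambda\}$ has $M+1-k$ gaps in $[1,M]$, and by Lemma~\ref{l:nomore} it has no others. So all multiples of $d$ above $t$ are non-gaps. In particular $d\geq2$. Also $d\mid n$ and $y\leq n/d$. Therefore $A_0=A\cap d\Z$ has size
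\[
\alpha=k+n/d\geq2y+1\geq\tfrac23R+1.
\]

Let $A$ meet $j$ classes modulo $d$. Then $A+A_0$ has at least $R-\alpha+(j-1)(\alpha-1)$ elements outside $d\Z$. If $j\geq4$, adding the at least $2\alpha-1$ elements of $A_0+A_0$ gives $g+1\geq\frac{11}{3}R$.

Otherwise $(d,j)$ is $(2,2)$, $(3,3)$ or $(4,3)$ by Lemma~\ref{l:four}. The set $\Lambda_{2g}$ contains at least $\alpha+\lfloor g/d\rfloor\geq\alpha-1+\frac{g+1}{d}$ multiples of $d$, so
\[
(1-\tfrac1d)(g+1)\geq R-1+(j-1)(\alpha-1).
\]
For $d=2$ this gives $g+1\geq\frac{10}{3}R-2$, and for $d=3$ it gives $g+1\geq\frac72R-\frac32$. For $d=4$, the class missed by $A$ is either the sum of the two non-zero classes met by $A$, or the double of each of them. So it contains at least $R-\alpha-1$ elements of $A+A$. Adding these to the right-hand side gives $g+1\geq\frac{32}{9}R-4$. Every case contradicts \eqref{e:hyp}.
\end{proof}

\begin{lemma}\label{l:v1}
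We have $v_1\geq\min(n,x+y-1)$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{l:CD}, the pair $(g,g-n)$ is defective and $\Lambda_n\subseteq d\Z$. We use the notation of \eqref{e:kneser}, with $j=\#\bar X$ and $k=\#\bar Y$.

Let $c\in\bar X$ be a class in which $X$ has the fewest elements, and take $i\in\bar X\setminus\{c\}$ and $i'\in\bar X$. The numbers of elements that $X$ misses in the classes $i$ and $i'$ add up to at most $h_X$, also when $i=i'$. By Lemma~\ref{l:lift} with $t=t'=g$, the set $B(2g-n)$ has at least $u-h_X-1$ elements in the class $i+i'$. If this class were outside $\bar X+\bar Y$, then \eqref{e:kneser} would give $v_1\geq x+y-1$. Hence
\[
\bar X+\bigl(\bar Y\cup(\bar X\setminus\{c\})\bigr)=\bar X+\bar Y.
\]
This set has $j+k-1$ elements and trivial stabilizer, so Kneser's theorem gives $k\geq j-1$. Thus $d\geq j+k\geq2j-1$, and Lemma~\ref{l:four} gives $j\geq4$ and $k\geq3$.

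The elements of $\Lambda_{g-n}\setminus d\Z$ lie in $(g/2,g-n]$, which has length $\theta/2$. If $\theta\leq n$, then $Y$ has at most $\lceil u/2\rceil$ elements in each non-zero class modulo $d$. So $h_Y\geq2\lfloor u/2\rfloor\geq u-1$, contrary to \eqref{e:kneser}.

Hence $\theta>n$. By \eqref{e:large}, $\ell\geq2y-1$ and $z\leq\frac u4+2$. Also $v_2\geq v_1\geq(j+k-1)u$, $x\leq ju$ and $y\leq ku$. By \eqref{e:split},
\begin{align*}
g+1-\tfrac{10}{3}R&\geq2(j+k-1)u-\tfrac73x-\tfrac13y-\tfrac73z-1\\
&\geq\left(\tfrac{5k-j-6}{3}-\tfrac{7}{12}\right)u-\tfrac{17}{3}.
\end{align*}
Since $5k-j-6\geq4j-11\geq5$, this contradicts \eqref{e:hyp}.
\end{proof}

\begin{lemma}\label{l:v2}
We have $v_2\geq\min(n,2x-1)$.
\end{lemma}

\begin{proof}
Suppose not. Then $v_1\leq v_2<n$, so $v_1\geq x+y-1$. By Lemma~\ref{l:CD}, the pair $(g,g)$ is defective and $\Lambda_n\subseteq d\Z$. From \eqref{e:kneser} and Lemma~\ref{l:four} we get $\#\bar X\geq4$, $h_X<u/2$ and $v_2\geq2x-u$. In particular $x>\frac72u$. Moreover $y+z=N(n)+y'\leq u+1+y'$. The bounds $\ell\geq2y'-1$ and $\ell\geq3z-4$ give $\ell\geq\frac43y'+z-2$. Therefore
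\[
g+1-\tfrac{10}{3}R\geq\ell+\tfrac23x-u-\tfrac43(y+z)-z-1\geq-\tfrac{13}{3},
\]
which contradicts \eqref{e:hyp}.
\end{proof}

\begin{theorem}\label{t:tenths}
Let $\Lambda$ have genus $g$ and ordinarization number $r\geq\frac{3g}{10}+1$. Then at least one of the following holds.
\begin{enumerate}
\item The multiplicity of $\Lambda$ is larger than $g/2$.
\item The non-gaps up to $g$ meet at most two classes modulo $3$.
\item The non-gaps up to $g$ meet at most two classes modulo $4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that none holds, so that the previous lemmas apply. Lemmas~\ref{l:ell} and~\ref{l:triple} give $3(R+\ell)\geq R+6y+9z-10$. If $v_1+v_2\geq3x+y-2$, then \eqref{e:split} yields $3(g+1)\geq10R-16$, contrary to \eqref{e:hyp}. So $v_1+v_2<3x+y-2$.

If $v_1=n$, the $r$ gaps above $g$ lie in $(g,g+\theta]\subseteq(g,g+2n]$. Then $r\leq2(n-x)$ and $v_1+v_2=2n\geq3x+y$, which we have excluded. By Lemmas~\ref{l:v1} and~\ref{l:v2}, we must have $v_1\geq x+y-1$ and $v_2=n\leq2x-2$. Hence
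\begin{equation}\label{e:last}
g+1\geq2R-z-1+\ell+n.
\end{equation}

Suppose that $\theta\leq n$. There are at most $n-x$ gaps in $(g,g+\theta]$, so $\ell\geq\theta-\frac n2+1$. Also $\frac35\ell\geq z-1$, trivially if $z=1$ and by Lemma~\ref{l:ell} otherwise. So \eqref{e:last} gives $g+1\geq2R-2+\frac25(g+1)$, that is, $g+1\geq\frac{10}{3}(R-1)$.

Suppose that $\theta>n$. Then $\ell\geq x$, while Lemma~\ref{l:triple} says that $\ell\geq2R-3x-3$. So $4\ell\geq2R-3$. By \eqref{e:large}, $z\leq n-m+2$ and $m\geq\frac{g+1}{4}$. Now \eqref{e:last} gives $g+1\geq\frac{10}{3}R-5$. Both cases contradict \eqref{e:hyp}.
\end{proof}

The even semigroups fall under the third alternative. All three alternatives are needed, as is shown for large $i$ by $\{0\}\cup[2i,3i-1]\cup[4i,\infty)$, by $\langle3,3i+1\rangle$ and by $\langle4,8i+1\rangle$, all of which have $r\geq g/3$.

The bound on $r$ is optimal. The semigroups $\Lambda^{2,i}$ have $g=10i+4$ and $r=\frac{3g}{10}+\frac45$, and $\Lambda^{3,1}$ has $g=27$ and $r=9=\frac{3g}{10}+\frac{9}{10}$. None of them satisfies any of the alternatives.

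\section{Counting semigroups by ordinarization number}

\subsection{Containers}

For subsets of $[0,L]$ with $L\to\infty$, the word \emph{almost} will mean up to $o(L)$ elements, uniformly in the sets considered. There are $e^{o(L)}$ ways to choose such exceptional elements.

We need Green's removal lemma \cite[Theorem 1.5]{Green}. It says that for each $\varepsilon>0$ there is $\eta>0$ with the following property. If three subsets of an abelian group of order $M$ admit at most $\eta M^2$ solutions of $a_1+a_2=a_3$, with $a_i$ in the $i$-th set, then all solutions can be destroyed by removing at most $\varepsilon M$ elements from each set. The next lemma is a standard consequence.

\begin{lemma}\label{l:containers}
There is a family of $e^{o(L)}$ triples $(P,P',Q)$ of subsets of $[0,L]$, each with $(P+P')\cap Q=\emptyset$, such that any $E,E',G\subseteq[0,L]$ with $(E+E')\cap G=\emptyset$ are almost contained in $P,P',Q$, respectively, for some triple of the family.
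\end{lemma}

\begin{proof}
Work in $\Z/M\Z$ with $M=2L+1$ and the uniform probability measure, and fix $\varepsilon,\delta>0$. Let $f$ be the indicator function of $E$. Start from the trivial partition of the group, and let $f'$ be the function obtained by averaging $f$ on each cell.

Suppose that a character $\chi$ has $|\langle f-f',\chi\rangle|>\delta$. Cut the unit circle into $O(1/\delta)$ arcs of length at most $\delta/2$, and refine the partition according to the arc containing the value of $\chi$. This increases $\|f'\|_2^2$ by at least $\delta^2/4$. So after at most $4/\delta^2$ steps all Fourier coefficients of $f-f'$ have modulus at most $\delta$. The set $\{f'\geq\varepsilon\}$ is then one of $M^{O_\delta(1)}$ possible sets, and it contains all but $\varepsilon M$ elements of $E$.

Do the same for $E'$ and $G$. By Parseval's identity, replacing the three indicator functions by their averages changes the weighted number of solutions of $a_1+a_2=a_3$ by at most $3\delta M^2$. So the three new sets admit at most $3\delta\varepsilon^{-3}M^2$ solutions. For small $\delta$ we apply the removal lemma, once for each such triple, and intersect with $[0,L]$. Finally let $\varepsilon\to0$ slowly.
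\end{proof}

When $E=E'$ and $0\notin E$ we replace $P$ and $P'$ by $(P\cap P')\setminus\{0\}$ and speak of the pair $(P,Q)$.

Suppose that $G$ is the complement of $E'$, possibly except for $0$. Then $P'\cup Q$ is almost all of $[0,L]$, and $E'$ is determined, up to $e^{o(L)}$ choices, by its trace on $P'\cap Q$. If $\mu\in P$, then $P'+\mu$ misses $Q$, so $\#P'+\#Q\leq L+1+\mu$. Hence
\begin{equation}\label{e:free}
\#(P'\cap Q)\leq\mu+o(L).
\end{equation}

\subsection{Even semigroups}

By an \emph{ideal} of a numerical semigroup $\Omega$ we mean here a set $I\subseteq\N$ with $0\in I$ and $I+\Omega\subseteq I$. Ideals play the role of the closed sets of \cite{BA}. Every numerical semigroup can be written uniquely as
\[
\Lambda=\{2i:i\in\Omega\}\cup\{\nu+2i:i\in I\},
\]
where $\nu$ is odd and $I$ is an ideal of $\Omega$. Writing $g(\cdot)$ for the number of gaps, we have $g(I)\leq g(\Omega)$, and so
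\begin{equation}\label{e:odd}
g=g(\Omega)+\tfrac{\nu-1}{2}+g(I),\qquad \nu\geq2g+1-4g(\Omega).
\end{equation}
The first part of the next lemma is essentially contained in \cite{BA,BT}. The second part is an auxiliary estimate, needed to locate the threshold.

\begin{lemma}\label{l:even}
\begin{enumerate}
\item If $g/4<r\leq g/2$ and $\omega=\lfloor\frac g2\rfloor-r$, there are exactly $f_\omega$ even semigroups of genus $g$ and ordinarization number $r$.
\item We have $f_\omega=(1+\sqrt3)^{\omega+o(\omega)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $\Lambda$ is such a semigroup, then $\Omega$ has $\omega$ gaps in $[1,\omega+r]$. Since $r>\omega$, Lemma~\ref{l:nomore} gives $g(\Omega)=\omega$. Conversely, let $g(\Omega)=\omega$, let $I$ be an ideal, and define $\nu$ by \eqref{e:odd}. Then $\nu>g>4\omega$, and all even gaps are below $4\omega$. So we obtain a semigroup, which is even and has ordinarization number $r$. The count is thus the number of pairs $(\Omega,I)$ with $g(\Omega)=\omega$. It does not depend on $g$, so it is $f_\omega$ by \cite[Theorem 13]{BA}.

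2. Take $\Omega$ of multiplicity $a+1$ containing $[2a+2,\infty)$, and any $I\supseteq\{0\}\cup[a+1,\infty)$. This gives $f_\omega\geq\sum_a2^a\binom{a}{\omega-a}$. The sum is the coefficient of $T^\omega$ in $(1-2T-2T^2)^{-1}$, which has order $(1+\sqrt3)^\omega$.

For the upper bound let $L=2\omega$ and $E=\Omega\cap[1,L]$. Apply Lemma~\ref{l:containers} to $E$, $E$ and the gaps of $\Omega$, and also to $E$, $I\cap[0,L]$ and the gaps of $I$. Intersecting the sets that almost contain $E$, we get a pair $(P,Q)$ and a triple $(P,P',Q')$. Fix them and put $\mu=\min P$.

By \eqref{e:free} there are at most $2^{\mu+o(\omega)}$ choices for $I$. The semigroup $\Omega$ has $\mu-o(\omega)$ gaps below $\mu$, so it has at most $\omega-\mu+o(\omega)$ gaps in $P\cap Q$. By \eqref{e:free} again, for any fixed $0<\zeta<1$ there are at most $\zeta^{\mu-\omega}(1+\zeta)^{\mu}e^{o(\omega)}$ choices for $\Omega$. Take $\zeta=(1+\sqrt3)^{-1}$, for which $2\zeta(1+\zeta)=1$.
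\end{proof}

\subsection{Semigroups with a large Frobenius number}

For $0<\rho<\frac13$ define
\[
\psi(\rho)=\min_{0<\xi<1}\Bigl(-(1-3\rho)\log\xi-\rho\log\bigl((1-\xi)(1-\xi^2)\bigr)\Bigr).
\]
This function is concave, and it tends to $0$ as $\rho\to\frac13$. The minimum is attained at the unique $\xi=\xi(\rho)$ in $(0,1)$ with
\[
\rho=\frac{1-\xi^2}{3+\xi}.
\]
Since $\xi(1-\xi)$ and $\xi^2(1-\xi^2)$ are at most $\frac14$ and are not both equal to $\frac14$, we have $\psi(\frac16)>\frac16\log16$ and $\psi(\frac14)>\frac14\log4$. By concavity, $\psi(\rho)>(1-2\rho)\log2$ on $[\frac16,\frac14]$. Note also that $\xi(\rho)<\frac12$ for $\rho\geq\frac14$, and that $1-\xi(\rho)^2<\xi(\rho)$ for $\rho<\frac16$.

In this subsection and the next, $g\to\infty$ along a sequence on which $r/g\to\rho\in(0,\frac13]$. We take $\xi=\xi(r/g)$ if $\rho<\frac13$, and $\xi=\frac1{10}$ if $\rho=\frac13$. We put
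\[
D=\xi^{3r-g}(1-\xi)^{-r}(1-\xi^2)^{-r},
\]
so that $D=e^{g\psi(r/g)}$ if $\rho<\frac13$. The letter $c$ denotes positive constants. We always have $D\geq e^{cg}$, and the remarks above give
\begin{equation}\label{e:D}
D\geq2^{g-3r}e^{cg}\ \text{ if }\rho\geq\tfrac16,\qquad
D\geq2^{g-2r}e^{cg}\ \text{ if }\tfrac16\leq\rho\leq\tfrac14.
\end{equation}

\begin{lemma}\label{l:deep}
Fix $\delta>0$. Consider the semigroups of genus $g$ and ordinarization number $r$ with $F>2m+\delta g$, leaving out the even ones if $r>g/4$. For large $g$ their number is at most $De^{-cg}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:containers} with $L=2g$, $E=E'=\Lambda\cap[1,2g]$ and $G$ the set of gaps. If the lemma fails, then along a subsequence some pair $(P,Q)$ is shared by $De^{-o(g)}$ of these semigroups, all with the same $m$ and $F$. We consider only those, and we pass to further subsequences freely. Put
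\begin{gather*}
\mu=\min P,\qquad P_1=P\cap[1,g],\qquad Q_2=Q\cap(g,2g],\\
a=\#P_1,\qquad b=\#Q_2,\qquad \tau=\#(P_1\setminus Q),\qquad \sigma=\#(Q_2\setminus P).
\end{gather*}
Then $a,b\geq r-o(g)$. By \eqref{e:free},
\begin{equation}\label{e:mu}
2^\mu\geq De^{-o(g)},\qquad\text{and so}\qquad\mu\geq cg.
\end{equation}

\emph{A probabilistic bound.} Independently, declare each point of $P_1$ a non-gap with probability $1-\xi^2$, and each point of $Q_2$ a gap with probability $1-\xi$. Each of our semigroups has $r-o(g)$ non-gaps in $P_1$ and $r-o(g)$ gaps in $Q_2$. So its trace on $P_1\cup Q_2$ has probability $\xi^{2a+b-g}D^{-1}e^{o(g)}$. The trace determines the semigroup up to $e^{o(g)}$ choices. Hence, for any event $\mathcal E$ containing all these traces,
\begin{equation}\label{e:event}
\xi^{g-2a-b}\Pr(\mathcal E)\geq e^{-o(g)}.
\end{equation}
In our semigroups almost all points of $P_1\setminus Q$ are non-gaps, and almost all points of $Q_2\setminus P$ are gaps. Therefore
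\begin{equation}\label{e:heavy}
\xi^{g-2a-b}(1-\xi^2)^\tau(1-\xi)^\sigma\geq e^{-o(g)}.
\end{equation}

Let $\kappa=\#(P_1+P_1)$. The set $P_1+P_1$ misses $Q$, so at most $g-b$ of its elements exceed $g$, and almost all the others lie in $P_1\setminus Q$. Thus $\kappa\leq g-b+\tau+o(g)$, and
\begin{equation}\label{e:kappa}
\xi^{\kappa-2a-\tau}(1-\xi^2)^\tau\geq e^{-o(g)}.
\end{equation}
If $\kappa\geq3a-3$, the left-hand side is $O(\max(\xi,1-\xi^2)^a)$, which is impossible. So Fre\u\i man's theorem applies to $P_1$. Let $d$ be the difference that it gives.

\emph{We claim that $2a+b\leq g+o(g)$.} Suppose that $2a+b\geq g+cg$. Since $\kappa\geq2a-1$, at least $cg-1$ elements of $P_1+P_1$ are at most $g$. So $\tau\geq cg-o(g)$, and $P_1+P_1$ meets $P_1$. The latter implies that $P_1\subseteq d\Z$ and $\mu\leq\max P_1-\mu\leq d(2a-4)$. Also, \eqref{e:kappa} gives $((1-\xi^2)/\xi)^\tau\geq e^{-o(g)}$, so $\rho\geq\frac16$.

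If $d=1$, then $P_1+P_1$ contains an interval of $2a-1>\mu$ integers. It misses $Q$, and it starts at or below $g$ because $2a-1>g-b$. A subset of $[0,2g]$ that almost misses $Q$ is almost contained in $P$, so its translate by $\mu$ almost misses $Q$ as well. By \eqref{e:mu}, a bounded number of translates of our interval cover $(g,2g]$. Hence $b=o(g)$, a contradiction.

If $d\geq2$, then $r-o(g)\leq a\leq\frac{g-\mu}{d}+1$, so $\mu\leq g-\min(d,3)r+o(g)$. By \eqref{e:D} and \eqref{e:mu}, this forces $d=2$ and $\rho>\frac14$. Each of our semigroups then has $r-o(g)$ even non-gaps up to $g$. By Lemma~\ref{l:nomore}, its $\Omega$ has genus $\frac g2-r+o(g)<\frac g4$. By \eqref{e:odd} the semigroup is even, and these were left out. The claim is proved.

\emph{The shape of the pair.} The claim and \eqref{e:heavy} give $2a+b=g+o(g)$ and $\tau,\sigma=o(g)$. So $\#(P\cap Q)=a+b+o(g)=g-a+o(g)$, and \eqref{e:free} gives $a\geq g-\mu-o(g)$. Thus $P_1$ is almost all of $[\mu,g]$, and $P_1+P_1$ is almost all of $[2\mu,2g]$. Since $b=2\mu-g+o(g)$, the set $Q_2$ almost coincides with $(g,2\mu]$. Hence $P_1\cup Q_2$ almost contains $[\mu,2\mu]$.

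\emph{Conclusion.} Either $m<\mu-\delta g/3$ or $F>2\mu+\delta g/3$. In the first case $[\mu,2\mu]$ contains at least $cg$ disjoint pairs $\{i,i+m\}$. In none of them can $i$ be a non-gap and $i+m$ a gap. In the second case $4\mu-F\geq4\mu-2g=2b+o(g)$, so $[\mu,2\mu]$ contains at least $cg$ disjoint pairs $\{i,F-i\}$. None of them consists of two non-gaps. In both cases almost all the pairs lie in $P_1\cup Q_2$, so the traces of our semigroups lie in an event of probability at most $e^{-cg}$. This contradicts \eqref{e:event}.
\end{proof}

\subsection{Semigroups with a small Frobenius number}

Call a word $w=w_1\cdots w_j$ on the letters $1,2,3$ \emph{admissible} if it is empty or ends in $3$, and there are no indices $i,i'$, equal or not, with $w_i=w_{i'}=1$ and $w_{i+i'}=3$. Give the letters $1,2,3$ the weights $1-\xi^2$, $\xi^2$ and $\xi(1-\xi)$. Let $\operatorname{wt}(w)$ be the product of the weights of the letters of $w$, and define
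\[
K(\xi)=\sum_{w\text{ admissible}}\operatorname{wt}(w)=1+\xi(1-\xi)+\xi^2(1-\xi)+\cdots.
\]

\begin{lemma}\label{l:K}
The admissible words of length $j$ have total weight $O(e^{-cj})$, uniformly for $\xi$ in a compact subset of $(0,1)$. In particular $K$ is finite and continuous on $(0,1)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:containers} with $L=j$, $E=E'$ the positions of the letter $1$, and $G$ the positions of the letter $3$. Fix a pair $(P,Q)$. Change into $2$ every $1$ outside $P$ and every $3$ outside $Q$. At the cost of a factor $e^{o(j)}$, it suffices to bound the total weight of the words such that
\begin{itemize}
\item the letters $1$ in positions below $j/2$ lie in $P$;
\item $w_i$ and $w_{j-i}$ are not both $1$, for $1\leq i<j/2$;
\item the letters $3$ lie in $Q$.
\end{itemize}
Up to a bounded factor, this total is a product over the pairs $\{i,j-i\}$.

Let $t=1+\xi-\xi^2$ be the sum of the three weights. Note that $\xi t=1-(1-\xi)^2(1+\xi)<1$. Without the third condition, the factor of a pair is $t^2-(1-\xi^2)^2$ if $i\in P$, and $\xi t$ otherwise. Forbidding the letter $3$ in one position multiplies the factor by at most $1/t$. Indeed, for a given letter in the other position, the available weight drops from $t$ to $1$ or from $\xi$ to $\xi^2$.

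Let $P$ have $p$ elements below $j/2$. Their sums give at least $2p-2$ paired positions outside $Q$. So the total weight is
\[
O\Bigl((\xi t)^{j/2-p}\bigl(1-(1-\xi^2)^2/t^2\bigr)^p\Bigr)=O(e^{-cj}).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:flat}
The number of semigroups of genus $g$ and ordinarization number $r$ with $F\leq2m+r/2$ is $O(D)$. If $\rho<\frac13$, it is
\[
(1+o(1))\frac{(1+\xi)K(\xi)}{\sqrt{2\pi r\,\xi^3(1+6\xi+\xi^2)}}\,D,
\]
and the proportion of even semigroups among them tends to $0$. If $r>g/4$ and $g$ is large, none of them is even.
\end{lemma}

\begin{proof}
Let $j=\max(0,F-2m)\leq r/2$. Since $F\geq g+r$ and $m\leq g-r+1$, we have $2m\geq g+r/2$, $j<m$ and $m+j\leq g$. If the semigroup is even, then $r\leq\frac{g-m}{2}+1\leq\frac g4-\frac r8+1$. This proves the last assertion.

For $1\leq i\leq j$ let $w_i-1$ be the number of gaps among $m+i$ and $2m+i$. If there is just one, it is $m+i$. As in \cite{Zhao}, closure under addition is equivalent to the admissibility of $w$, and there is no condition on the integers in $(m+j,2m)$.

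Let $w$ have $k_i$ letters equal to $i$. To obtain genus $g$ and ordinarization number $r$ we choose $m$, then $r-1-k_1$ non-gaps in $(m+j,g]$, and then $r-k_3$ gaps in $(g,2m)$. With $\alpha=g-m-j$ and $\beta=2m-1-g$, the number of choices is
\[
\sum_{\substack{\alpha,\beta\geq0\\2\alpha+\beta=g-1-2j}}\binom{\alpha}{r-1-k_1}\binom{\beta}{r-k_3}
=[T^{s}]\,(1-T^2)^{k_1-r}(1-T)^{k_3-r-1},
\]
where $s=g-3r+1-2k_2-k_3$. This coefficient equals
\begin{equation}\label{e:word}
\frac{D\operatorname{wt}(w)}{\xi(1-\xi)}\Pr(Z=s).
\end{equation}
Here $Z$ is the sum of $r+1-k_3$ geometric variables on $\N$ of ratio $\xi$, plus twice the sum of $r-k_1$ geometric variables of ratio $\xi^2$, all independent. With Lemma~\ref{l:K} this gives the bound $O(D)$.

Let $\rho<\frac13$. For fixed $w$, the choice $\xi=\xi(r/g)$ makes the mean of $Z$ equal to $s+O(1)$. The variance is $rv+O(1)$, where
\[
v=\frac{\xi}{(1-\xi)^2}+\frac{4\xi^2}{(1-\xi^2)^2}=\frac{\xi(1+6\xi+\xi^2)}{(1-\xi^2)^2}.
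\]
By the local central limit theorem, $\Pr(Z=s)\sim(2\pi rv)^{-1/2}$. Moreover $\Pr(Z=s)=O(r^{-1/2})$ uniformly in $w$, since $Z$ contains at least $r/2$ variables of ratio $\xi$. By Lemma~\ref{l:K} and dominated convergence we may sum \eqref{e:word} over $w$, and this gives the formula.

Finally, for fixed $w$, the proportion of choices of $r-1-k_1$ non-gaps in $(m+j,g]$ that use only even integers tends to $0$, uniformly in $m$. Dominated convergence then shows that the proportion of even semigroups tends to $0$.
\end{proof}

\subsection{The asymptotic formula and the threshold}

\begin{theorem}\label{t:asymptotic}
Let $e_{g,r}=f_{\lfloor g/2\rfloor-r}$ if $r>g/4$, and $e_{g,r}=0$ otherwise. Let $\xi\in(0,1)$ satisfy $\frac rg=\frac{1-\xi^2}{3+\xi}$. As $g\to\infty$, uniformly for $r/g$ in a compact subset of $(0,\frac13)$,
\[
n_{g,r}-e_{g,r}\sim\frac{(1+\xi)K(\xi)}{\sqrt{2\pi r\,\xi^3(1+6\xi+\xi^2)}}\cdot\frac{\xi^{3r-g}}{(1-\xi)^r(1-\xi^2)^r}.
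\]
\end{theorem}

\begin{proof}
By compactness we may assume that $r/g$ tends to some $\rho\in(0,\frac13)$. Combine the first part of Lemma~\ref{l:even}, Lemma~\ref{l:deep} with $\delta=\rho/3$, and Lemma~\ref{l:flat}.
\end{proof}

The function $\psi(\rho)-(\frac12-\rho)\log(1+\sqrt3)$ is concave, positive at $\frac14$ and negative near $\frac13$. So it has a unique zero in $(\frac14,\frac13)$, which we call $\rho_c$. Numerically, $\rho_c=0.3098\ldots$

\begin{corollary}\label{c:threshold}
Fix $\varepsilon>0$ and let $g\to\infty$.
\begin{enumerate}
\item If $(\rho_c+\varepsilon)g\leq r\leq g/2$, then $n_{g,r}=(1+O(e^{-cg}))f_{\lfloor g/2\rfloor-r}$, where $c>0$ depends only on $\varepsilon$. Thus almost all semigroups of genus $g$ and ordinarization number $r$ are even.
\item If $\varepsilon g\leq r\leq(\rho_c-\varepsilon)g$, then $n_{g,r}$ itself is asymptotic to the right-hand side in Theorem~\ref{t:asymptotic}, and the proportion of even semigroups tends to $0$.
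\end{enumerate}
\end{corollary}

\begin{proof}
By compactness assume that $r/g\to\rho$. For $\rho>\frac13$ use \cite[Theorem 13]{BA}. For $\frac14\leq\rho\leq\frac13$, Lemma~\ref{l:even} gives $f_{\lfloor g/2\rfloor-r}=(1+\sqrt3)^{(1/2-\rho)g+o(g)}$.

If $\rho_c<\rho\leq\frac13$, Lemmas~\ref{l:deep} and~\ref{l:flat} show that $O(D)$ semigroups are not even. This is exponentially smaller than $f_{\lfloor g/2\rfloor-r}$, by the definition of $\rho_c$ if $\rho<\frac13$, and because $D=0.891^{-g/3+o(g)}$ if $\rho=\frac13$.

If $\rho<\rho_c$, then $e_{g,r}\leq De^{-cg}$. The second statement now follows from Theorem~\ref{t:asymptotic} and Lemma~\ref{l:flat}.
\end{proof}

\section{Semigroups with many intervals of gaps}

It is shown in \cite{BA} that if $q\equiv g\pmod2$, $q\leq g$ and $\lfloor\frac q2\rfloor\geq\frac{g+2}{3}$, then exactly $f_{(g-q)/2}$ semigroups of genus $g$ have $q$ intervals of gaps. Asymptotically, the ratio $\frac23$ can be replaced by $2\rho_c=0.619\ldots$ We do not claim that this constant is optimal for intervals.

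\begin{corollary}
Fix $\varepsilon>0$. If $q\equiv g\pmod2$ and $(2\rho_c+\varepsilon)g\leq q\leq g$, then the number of semigroups of genus $g$ with $q$ intervals of gaps is $(1+O(e^{-cg}))f_{(g-q)/2}$.
\end{corollary}

\begin{proof}
At most $r+1$ intervals of gaps start in $[1,g]$, and at most $r$ start later. So these semigroups have $r\geq\lfloor q/2\rfloor$, and $\omega=\lfloor\frac g2\rfloor-r$ is at most $\frac{g-q}{2}$.

An even semigroup with $r>g/4$ has $\omega$ even gaps, all smaller than $g$, and each of them lies between two odd gaps. So it has $g-2\omega$ intervals of gaps, and the even semigroups contribute exactly $f_{(g-q)/2}$. By Corollary~\ref{c:threshold} and Lemma~\ref{l:even}, the others contribute at most
\[
O(e^{-cg})\sum_{\omega\leq(g-q)/2}f_\omega\leq e^{-cg+o(g)}f_{(g-q)/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} I. Bardaji and D. J. Grynkiewicz. Long arithmetic progressions in sets with small sumset. arXiv:0904.3514.

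\bibitem{BT} M. Bernardini and F. Torres. Counting numerical semigroups by genus and even gaps. \emph{Discrete Math.} 340 (2017). arXiv:1612.01212.

\bibitem{BA} M. Bras-Amor\'os. The ordinarization transform of a numerical semigroup and semigroups with a large number of intervals. \emph{J. Pure Appl. Algebra} 216 (2012). arXiv:1203.5000.

\bibitem{BKS} M. Bras-Amor\'os, N. Kaplan and D. Singhal. The shape of a random numerical semigroup. arXiv:2604.26127.

\bibitem{CK} S. Cyrusian and N. Kaplan. Ordinarization numbers of numerical semigroups. arXiv:2506.10222.

\bibitem{GreenCE} B. Green. The Cameron--Erd\H{o}s conjecture. \emph{Bull. London Math. Soc.} 36 (2004), 769--778.

\bibitem{Green} B. Green. A Szemer\'edi-type regularity lemma in abelian groups, with applications. \emph{Geom. Funct. Anal.} 15 (2005), 340--376.

\bibitem{LS} V. F. Lev and P. Y. Smeliansky. On addition of two distinct sets of integers. \emph{Acta Arith.} 70 (1995), 85--91.

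\bibitem{Liu} M. Liu. Genus monotonicity for numerical semigroups. arXiv:2611.38230.

\bibitem{Nathanson} M. B. Nathanson. \emph{Additive Number Theory: Inverse Problems and the Geometry of Sumsets}. Graduate Texts in Mathematics 165, Springer, 1996.

\bibitem{Torres} F. Torres. Remarks on numerical semigroups. arXiv:alg-geom/9512012.

\bibitem{Zhai} A. Zhai. Fibonacci-like growth of numerical semigroups of a given genus. \emph{Semigroup Forum} 86 (2013), 634--662.

\bibitem{Zhao} Y. Zhao. Constructing numerical semigroups of a given genus. \emph{Semigroup Forum} 80 (2010). arXiv:0910.2075.

\bibitem{Zhu} D. G. Zhu. Sub-Fibonacci behavior in numerical semigroup enumeration. \emph{Combinatorial Theory} 3 (2023).

\end{thebibliography}

\end{document}
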